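\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{Fully Compressed String Indexing in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study string indexing when both the indexed string and the pattern are compressed. Let $S$ be a string of length $n$ and substring complexity $\delta$, a measure that is at most the number of phrases in the LZ77 parse of $S$. For every constant $\eps>0$ we give an index of $O(\delta(n/\delta)^\eps)$ words that takes an LZ77 parse of a pattern with $z$ phrases, counts its occurrences in $O(z)$ time, and reports them in $O(z+\occ)$ time. The parse may be self-referencing and need not be greedy, and the same bounds hold for LZ78 and for grammars. The best previous index for LZ77-compressed patterns takes $\Theta(n)$ words on every string and $O(z+\log m+\occ)$ time for a pattern of length $m$. We also show that the space bound has the right form: over a wide range of $n$ and $\delta$, every index with $O(z)$ query time needs $\delta(n/\delta)^{\Omega(1)}$ words. Our main tool is a compressed data structure that finds an occurrence of the concatenation of any two substrings of $S$ in constant time.
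\end{abstract}

\section{Introduction}

A string index stores a string $S$ so that the occurrences of a query pattern $P$ can be found quickly. In the \emph{fully compressed string indexing problem}, neither string is available in plain form at query time. The size of the index should be governed by the compressed size of $S$, and the query time by the compressed size of $P$.

This is the situation of a server that holds a large repetitive collection, such as a set of genomes or a version history, and receives compressed queries from its clients. Bille, G{\o}rtz, and Steiner~\cite{BGS} solved the half of the problem in which only $P$ is compressed, and they left the fully compressed version open.

Let $n$ and $m$ be the lengths of $S$ and $P$, let $Z$ and $z$ be the numbers of phrases in their LZ77 parses~\cite{ZL77,SS82}, and let $\occ$ be the number of occurrences. We measure the compressibility of $S$ by its substring complexity $\delta$, which satisfies $\delta\le Z=O(\delta\log(n/\delta))$. The index of Bille et al.~\cite{BGS} uses $\Theta(n)$ words and answers queries in $O(z+\log m+\occ)$ time, provided that the parse of $P$ is the greedy one. It improved on solutions that first turn $P$ into a grammar~\cite{GKKMST12,FKK16}. Its central component is a trie of the parses of all $n$ suffixes of $S$, so it does not shrink when $S$ is compressible.

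Indexes of size $\delta\log^{O(1)}n$ are well understood for plain patterns~\cite{GNP20,KNO24,Kos26}, where the query time is at least $m$. For a pattern specified by one of its occurrences in $S$, Kempa and Kociumaka~\cite{KK20} obtain polylogarithmic time per query and per occurrence in such space. For an LZ77-compressed pattern, one can build a balanced grammar for $P$~\cite{Ryt03,Cha05} and use its fingerprints to binary search in a compressed suffix array~\cite{GNP20}. The grammar alone costs a factor $\log(m/z)$ per phrase, which is the overhead that~\cite{BGS} set out to avoid. We are not aware of any compressed index that spends constant time per phrase. We give one.

\begin{theorem}\label{thm:main}
For every constant $0<\eps<1$, a string $S$ of length $n$ has an index of $O(\delta(n/\delta)^\eps)$ words with the following property. Given any LZ77 parse of a pattern $P$ with $z$ phrases, possibly self-referencing and not necessarily greedy, the index counts the occurrences of $P$ in $O(z)$ time and reports them in $O(z+\occ)$ time. Queries are deterministic, their bounds are worst-case, and they do not access $S$. The index can be built in $O(n\log^2 n)$ expected time.
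\end{theorem}

The query time matches the size of the input and the output. The space is $O(Z^{1-\eps}n^\eps)$. It is never more than $O(n)$, and it is $o(n)$ whenever $\delta=o(n)$. For plain patterns, optimal time is possible in $\delta\log^{O(1)}n$ words~\cite{GNP20,KK20}. For compressed patterns it is not, and a factor $(n/\delta)^{\Omega(1)}$ is unavoidable.

\begin{theorem}\label{thm:lower}
Let $N$ and $u$ be powers of two with $2\le u\le N^{O(1)}$. There is a family of strings of length $n=\Theta(Nu)$ with $\delta=\Theta(N)$ for which the following holds. Every data structure with $s\ge\delta$ cells of $\Theta(\log n)$ bits that deterministically decides whether a pattern with at most five LZ77 phrases occurs needs
\[
\Omega\left(\log\frac{\log(n/\delta)}{\log((s/\delta)\log n)}\right)
\]
cell probes in the worst case.
\end{theorem}

Thus, when $\delta\ge n^{\Omega(1)}$ and $n/\delta\ge\log^{\omega(1)}n$, query time $O(z)$ is achievable with $\delta(n/\delta)^\eps$ words for every $\eps>0$, and it is not achievable with $\delta(n/\delta)^{o(1)}$ words.

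We derive Theorem~\ref{thm:main} from the following result on fragments of $S$, that is, substrings given by their endpoints.

\begin{theorem}\label{thm:fragments}
For every constant $0<\eps<1$, there is a data structure of $O(\delta(n/\delta)^\eps)$ words that, given fragments $X$ and $Y$ of $S$ and an integer $\ell$, does each of the following in constant time:
\begin{enumerate}
\item computes the length of the longest common prefix of $X$ and $Y$;
\item finds an occurrence of $XY$ in $S$, or reports that there is none;
\item finds an occurrence of the length-$\ell$ prefix of $XXX\cdots$, or reports that there is none;
\item counts the occurrences of $X$.
\end{enumerate}
It also reports all occurrences of $X$ in $O(1+\occ)$ time.
\end{theorem}

The second operation is known as substring concatenation. Bille et al.~\cite{DRC} support it in constant time with $O(n\log^\eps n)$ words, or in $O(\log\log n)$ time with $O(n)$ words. For the first operation, Tanimura et al.~\cite{Tan17} achieve constant time with $O(Zt^2+n/t)$ words for a parameter $t$, which is at best $O(Z^{1/3}n^{2/3})$.

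To concatenate $X$ and $Y$, we move $X$ close to a phrase boundary of $S$ and read off a single split point that is valid for all occurrences of $XY$. What remains is a two-dimensional range query. General range queries need predecessor search, which is too slow for us. Our ranges, however, are subtrees of two tries of depth $M=O(|XY|)$. The main technical step (Section~\ref{sec:twosided}) shows that such queries can be answered in constant time with a space overhead of roughly $M^\eps$, however many points there are. This overhead is affordable because long patterns have few possible split points.

Several ingredients come from earlier work. We move fragments as in block trees and string attractors~\cite{BlockTrees,KP18}. Our split points are a variant of minimizers~\cite{SWA03} and synchronizing sets~\cite{KRRW24,KK19}, whose compressed form appears in~\cite{KK20}. Section~\ref{sec:twosided} combines heavy paths, used for concatenation in~\cite{DRC}, with weak prefix search~\cite{BBPV10}, ball inheritance~\cite{CLP11}, and wavelet matrices~\cite{CNO15}. Secondary occurrences are reported as in~\cite{KU96}, and grouping periodic fragments by their roots is standard~\cite{KRRW24,NP25}. The lower bound is a reduction from colored predecessor search~\cite{PT06}, which Kempa and Kociumaka~\cite{KK25} have used for other queries on compressed strings.

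Besides the fully compressed problem, Bille et al.~\cite{BGS} asked about removing the additive $\log m$, about avoiding quadratic Las Vegas preprocessing for self-referencing parses, and about other compression schemes. Theorem~\ref{thm:main} answers the first two questions, and Section~\ref{sec:other} addresses the third. Our setting differs from fully compressed pattern matching~\cite{Gaw12,Jez15}, in which there is no preprocessing and every query reads all of the compressed text.

Section~\ref{sec:prelim} fixes notation and parameters. Sections~\ref{sec:move} and~\ref{sec:anchors} give constant-time fingerprints and longest common prefixes. Section~\ref{sec:twosided} solves the range problem, and Section~\ref{sec:periodic} handles periodic patterns. Section~\ref{sec:index} proves Theorems~\ref{thm:main} and~\ref{thm:fragments}, Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:other} treats other encodings of the pattern.

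\section{Preliminaries}\label{sec:prelim}

We use a word RAM with $\Theta(\log n)$-bit words, and letters are integers bounded by $n^{O(1)}$. We write $\log x$ for $\max\{1,\log_2x\}$. The fragment $S[i]\cdots S[j-1]$ is denoted $S[i,j)$, and $\lcp(i,j)$ is the length of the longest common prefix of $S[i,n)$ and $S[j,n)$. The infinite repetition of a string $\rho$ is $\rho^\infty$. We assume that the first and last letters of $S$ are \emph{sentinels} that occur nowhere else. Adding them changes $n$, $Z$, and $\delta$ by at most a constant factor. To \emph{enumerate} a set means to list it without repetition, with constant time before each output and before termination.

\paragraph{LZ77}
An LZ77 parse cuts a string into phrases. A phrase starting at position $b$ is either a \emph{literal}, which is one letter, or a \emph{copy} $(r,l)$ with $1\le r\le b$. A copy has length $l$ and equals its \emph{source}, the fragment of length $l$ starting at $b-r$. It is self-referencing if $l>r$. The greedy parse makes each phrase as long as possible and has the fewest phrases.

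Let $\Gamma$ be the set of the $Z$ starting positions of phrases in the greedy parse of $S$. A nonempty fragment is \emph{secondary} if it lies inside one copy phrase, and \emph{primary} otherwise. We use two immediate facts throughout: every primary fragment contains a position of $\Gamma$, and the leftmost occurrence of every substring is primary. A \emph{covering set} for a string is a set of its occurrences that includes all the primary ones. It is nonempty exactly when the string occurs.

\paragraph{Substring Complexity}
If $d_k$ is the number of distinct substrings of $S$ of length $k$, then $\delta=\max_k d_k/k$. This value is invariant under reversal, and $\delta\le Z=O(\delta\log(n/\delta))$~\cite{RRRS13,KNP23}.

\paragraph{Runs}
A \emph{scale} is a power of two $\tau$ with $2\tau-1\le n$. A position $i\le n-\tau$ is \emph{periodic} at scale $\tau$ if $S[i,i+\tau)$ has a period of at most $\tau/3$. A \emph{$\tau$-run} is a fragment of length at least $\tau$ with smallest period $p\le\tau/3$ that cannot be extended in either direction with period $p$. The following are standard consequences of the periodicity lemma~\cite{FW65}. For periodic $i$, the fragment $S[i,i+\tau)$ lies in exactly one $\tau$-run and has the same smallest period as that run. Two distinct $\tau$-runs overlap in fewer than $2\tau/3$ positions. Hence their starts are more than $\tau/3$ apart, as are their ends, and every position lies in at most three $\tau$-runs. No run contains a sentinel.

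\paragraph{Parameters}
Fix the constant $c=\lceil 6/\eps\rceil$. Let $B\ge2$ be the smallest power of two with $B^c\ge n/Z$, and let $R=B^c$. Then $n/R\le Z$ and $B\le2(n/Z)^{1/c}$. For a scale $\tau$, define
\[
k_\tau=\begin{cases}ZB&\text{if }\tau<R,\\ n/\tau&\text{if }\tau\ge R,\end{cases}
\qquad\qquad \Delta_\tau=\max\{\tau,R\}^{1/c}.
\]
Note that $n/k_\tau\le\Delta_\tau^c$. There are at most $c\log B$ scales below $R$, and the terms for larger scales decrease geometrically, so
\begin{equation}\label{eq:budget}
\sum_\tau k_\tau\Delta_\tau^3=O(ZB^5)=O\bigl(\delta\log(n/\delta)\cdot(n/\delta)^{5/c}\bigr)=O(\delta(n/\delta)^\eps).
\end{equation}
We may therefore spend $O(k_\tau\Delta_\tau^3)$ words on every scale.

\paragraph{Standard Data Structures}
All of the following have constant query time. Bounds in bits omit $O(1)$ additional words per structure and shared lookup tables of $O(n^{1/c})\subseteq O(ZB)$ words.
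\begin{itemize}
\item Static dictionaries~\cite{FKS84}, nearest common ancestors, and range maxima~\cite{HT84} take linear space.
\item A bit vector of length $N$ with rank and select takes $O(N)$ bits. A nondecreasing sequence of $a$ integers from $[0,b]$ takes $O(a\log(2+b/a))$ bits in Elias--Fano encoding; see~\cite{Nav16}. The function $a\log(2+b/a)$ is increasing in both arguments.
\item For a set $K$ of $O(\log n)$-bit keys, a monotone minimal perfect hash function maps each key to its rank in $K$ and takes $O(|K|\log\log n)$ bits~\cite{BBPV09}. On other inputs it returns an arbitrary value.
\item Predecessor search on $k$ keys from a universe of size $O(n)$ takes $O(k(n/k)^{1/c})$ words. Cut the universe into $k$ buckets and give each a trie of depth $c$, with an array at every nonempty node; see~\cite{PT06}.
\end{itemize}

\section{Moving Fragments}\label{sec:move}

We first show how to replace a fragment by an equal one near $\Gamma$. The same structure computes Karp--Rabin fingerprints~\cite{KR87}. For a prime $Q=n^{O(1)}$ larger than all letters and a base $x\in[1,Q)$, the fingerprint of a string $X$ is $\phi(X)=\sum_jX[j]x^j\bmod Q$. Let $F(i)=\phi(S[0,i))$.

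\subsection{The Data Structure}
For each power of two $L<n$, cut $S$ into the \emph{$L$-blocks} $[jL,(j+1)L)$. The \emph{window} of block $j$ is $S[jL,(j+2)L)$, cut off at the end of $S$. The block is \emph{stored} if $L\ge R$ or if it has a position within distance $2BL$ of $\Gamma$. For each stored block, a dictionary holds the start $b$ of the leftmost occurrence of its window, together with $F(jL)$, $F(b)$, $x^{\pm jL}$, and $x^{\pm b}$. We also store $F(n)$ and $x^{\pm n}$.

\subsection{Algorithm}
Given a power of two $L$ and a fragment of length at most $L$, we \emph{move it with parameter $L$} as follows. If $L\ge n$, return it unchanged. Otherwise, if $L<R$, first move it with parameter $BL$. Let $i$ be its current start, and let $j$ be the $L$-block containing $i$. Return the fragment of the same length that starts at $i'=b+i-jL$.

To compute $F(i)$ and $x^{\pm i}$ for $i<n$, move $S[i,i+1)$ with parameter $1$. In every step we have $S[jL,i)=S[b,i')$, and so modulo $Q$,
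\[
F(i)=F(jL)+x^{jL-b}\bigl(F(i')-F(b)\bigr),\qquad x^{\pm i}=x^{\pm(jL-b)}x^{\pm i'}.
\]
In the last step $i'=b$, for which the values are stored, so we can evaluate these equations backwards. Finally, $\phi(S[i,j))=x^{-i}(F(j)-F(i))$ and $\phi(XY)=\phi(X)+x^{|X|}\phi(Y)$.

\subsection{Correctness and Analysis}
We claim that the result of a move is equal to the input and that all its positions are within distance $2L$ of $\Gamma$. This is trivial for $L\ge n$. Otherwise block $j$ is stored, either because $L\ge R$ or by the claim for $BL$. The fragment lies in the window of block $j$. The result therefore lies in the leftmost occurrence of that window, which has length at most $2L$ and contains a position of $\Gamma$.

A move takes at most $c+1$ steps. There are $O(ZB)$ stored blocks for each of the $O(\log B)$ values $L<R$, and $O(n/R)=O(Z)$ stored blocks for all larger values together. This proves the following.

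\begin{lemma}\label{lem:move}
With $O(ZB^2)$ words we can, in constant time, move a fragment of length at most $L$ to an equal fragment within distance $2L$ of $\Gamma$, and compute the fingerprint of a concatenation of two fragments.
\end{lemma}

\section{Anchors and Longest Common Prefixes}\label{sec:anchors}

Fix a scale $\tau$ and a total order, called \emph{priority}, on the distinct substrings of length $\tau$. For $0\le i\le n-2\tau+1$, define the \emph{anchor} $\mu(i)$ as follows.
\begin{enumerate}
\item If $i$ is periodic, $\mu(i)$ is the first position after the $\tau$-run containing $S[i,i+\tau)$.
\item Otherwise, if $[i,i+\tau)$ contains a periodic position, $\mu(i)$ is the first such position.
\item Otherwise, $\mu(i)$ is the leftmost $j\in[i,i+\tau)$ for which $S[j,j+\tau)$ has the smallest priority.
\end{enumerate}
The string $S[i,i+2\tau-1)$ determines whether $i$ is periodic. If it is not, that string also determines the offset $\mu(i)-i$, which is less than $\tau$. For $\tau=1$ we have $\mu(i)=i$.

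The \emph{zone} $U_\tau$ is the union of all $\tau$-blocks if $\tau\ge R$, and otherwise the union of those that have a position within distance $8B\tau$ of $\Gamma$. It consists of $O(k_\tau)$ blocks. Let $A_\tau=\{\mu(i): i\in U_\tau,\ i\le n-2\tau+1\}$. Call $i$ a \emph{break} if $\mu(i)\ne\mu(i-1)$ or if exactly one of $i-1$ and $i$ is periodic.

\begin{lemma}\label{lem:breaks}
For a uniformly random priority order, the expected number of breaks in $U_\tau$ is $O(k_\tau)$.
\end{lemma}
\begin{proof}
We show that each $\tau$-block has $O(1)$ breaks in expectation. If $i-1$ and $i$ are both periodic, their fragments lie in the same run and $i$ is not a break. If exactly one is periodic, then a run starts at $i$ or has $i+\tau-2$ as its last position.

Suppose that neither is periodic but $[i-1,i+\tau)$ contains a periodic position. The first such position $j$ starts a run, and $\mu(i-1)=\mu(i)=j$ unless $j=i+\tau-1$. Since starts and ends of runs are more than $\tau/3$ apart, the cases so far give $O(1)$ breaks per block.

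Finally, suppose that $[i-1,i+\tau)$ has no periodic position. Then $i$ is a break only if, among the substrings of length $\tau$ starting in this interval, the first or the last has the smallest priority. Two of them at distance at most $\tau/3$ are different, since otherwise the earlier position would be periodic. So more than $\tau/3$ of them are distinct, and $i$ is a break with probability at most $6/\tau$.
\end{proof}

\subsection{The Data Structure}
For each scale, fix priorities for which there are $O(k_\tau)$ breaks. The breaks and block boundaries cut $U_\tau$ into $O(k_\tau)$ intervals, so $|A_\tau|=O(k_\tau)$. We keep the intervals in a predecessor structure. Each interval stores its anchor, whether its positions are periodic, and, if so, the smallest period. We also store the shape and the string depths of the compact trie of the suffixes starting in $A_\tau$, with nearest common ancestor support. This gives $\lcp(a,a')$ for $a,a'\in A_\tau$ in constant time. The space for the scale is $O(k_\tau\Delta_\tau)$.

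\subsection{Algorithm}
Consider first $i,j\in U_\tau$ such that $\tau=1$ or $S[i,i+2\tau-1)=S[j,j+2\tau-1)$. Let $d=\mu(i)-i$ and $d'=\mu(j)-j$. Then
\begin{equation}\label{eq:lcp}
\lcp(i,j)=\begin{cases}d+\lcp(\mu(i),\mu(j))&\text{if }d=d',\\ \min\{d,d'\}&\text{if }d\ne d'.\end{cases}
\end{equation}

For arbitrary $i$ and $j$ we go through $\tau=1,B,B^2,\dots,R$. If $\tau=R$, return the value given by~\eqref{eq:lcp}. Otherwise let $\ell=\min\{2B\tau,\,n-\max\{i,j\}\}$. Move $S[i,i+\ell)$ and $S[j,j+\ell)$ with parameter $2B\tau$ to positions $i'$ and $j'$, and compute $\lambda=\min\{\ell,\lcp(i',j')\}$ by~\eqref{eq:lcp}. If $\lambda<2B\tau$, return $\lambda$. Otherwise continue with the next $\tau$.

\subsection{Correctness and Analysis}
We first verify~\eqref{eq:lcp}. If $i$ and $j$ are not periodic, then $d=d'<\tau$ and the first $d$ letters agree. If they are periodic, both suffixes start with the same period and follow it for exactly $d$ and $d'$ letters. They agree on the first $\min\{d,d'\}$ letters. If $d\ne d'$, then at the next letter one follows the period and the other does not.

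In the main loop, $i'$ and $j'$ are within distance $4B\tau$ of $\Gamma$ and hence in $U_\tau$, and $\lambda=\min\{2B\tau,\lcp(i,j)\}$. So we reach a value $\tau>1$ only if $\lcp(i,j)\ge2\tau$. In that case $\tau$ is a scale and the precondition of~\eqref{eq:lcp} holds. There are at most $c+1$ rounds.

Call a concatenation of at most two fragments a \emph{splice}. A substring of a splice is again a splice, and two splices can be compared with three $\lcp$ queries. We obtain the following.

\begin{lemma}\label{lem:lcp}
With Lemma~\ref{lem:move} and $O(k_\tau\Delta_\tau)$ words per scale, we can compute in constant time $\mu(i)$ for $i\in U_\tau$, and the length of the longest common prefix of any two splices.
\end{lemma}

\section{Two-Sided Search}\label{sec:twosided}

In this section $A$ is a set of $k$ positions of $S$ with nonnegative integer weights that sum to at most $n$, and $M\ge2$ is a length bound. A \emph{two-sided query} consists of splices $V$ and $W$ of length at most $M$, with $W$ nonempty. Its answer is the set of all $a\in A$ such that $V$ ends just before $a$ and $W$ starts at $a$. We want to enumerate this set and to compute its total weight in constant time.

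Let $D=\lceil(M+2)^{1/c}\rceil$. We begin with two small tools. The \emph{roundings} of $d\in[0,M]$ are the numbers $d_t=D^t\lfloor d/D^t\rfloor$ for $0\le t<c$. An element of an integer interval is \emph{marked} if, for some $0\le t<c$, it is among the $D$ smallest multiples of $D^t$ in that interval. An interval has at most $cD$ marked elements.

\begin{lemma}\label{lem:round}
If $0\le d'<d\le d''\le M$, then some rounding of $d$ is marked in $(d',d'']$.
\end{lemma}
\begin{proof}
Put $d_c=0$ and take the largest $t$ with $d_t>d'$. Then $d_{t+1}\le d'<d_t<d_{t+1}+D^{t+1}$. So fewer than $D$ multiples of $D^t$ lie in $(d',d_t]$.
\end{proof}

\begin{lemma}\label{lem:threshold}
Consider an array of $N$ items with keys in $[0,D^c)$ and nonnegative integer weights that sum to at most $G=n^{O(1)}$. There is a structure of $O(ND\log(2+G/N))$ bits and $O(D)$ words that, for an interval of the array and a threshold $v$, enumerates the indices in the interval whose key is at least $v$, and computes their total weight in constant time.
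\end{lemma}
\begin{proof}
Write the keys with $c$ digits in base $D$. Let $E_0$ be the array, and let $E_t$ be $E_{t-1}$ stably sorted by the $t$th most significant digit. For each $t$ and each digit value $\beta$, store two bit vectors over $E_{t-1}$. The first flags the items whose $t$th digit equals $\beta$, and the second flags those whose $t$th digit exceeds $\beta$. Store also the number of items whose $t$th digit is below $\beta$. Finally, store in Elias--Fano encoding the prefix sums of the weights flagged by each second vector, and those of all weights in $E_c$. This takes the stated space.

The items of the query interval whose keys agree with $v$ in the first $t$ digits form an interval $J_t$ of $E_t$. It is obtained from $J_{t-1}$ by two rank queries. The desired items are the disjoint union of $J_c$ and, for each $t$, the items of $J_{t-1}$ whose $t$th digit exceeds that of $v$. The weight of each part is a difference of two prefix sums. Its items are listed by select queries. They are traced back to $E_0$ by at most $c$ further select queries, since their earlier digits are those of $v$.
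\end{proof}

\subsection{The Data Structure}

\paragraph{Tries}
The \emph{right string} of $a\in A$ is $S[a,a+M)$, and its \emph{left string} is $S[a-M,a)$ read backwards. Both are cut off at the ends of $S$ and followed by a terminator unique to $a$. We store the shapes of the compact tries of the left strings and of the right strings. String depths do not count terminators. Each edge stores the interval $(d',d'']$ of depths that it covers, the range of leaves below it, and one element of $A$ below it.

Every marked depth of an edge spells a substring of $S$. A dictionary for each trie maps the length and fingerprint of this substring to the edge. The base $x$ is chosen so that the keys in each dictionary are distinct. Let $y(a)$ be the rank of the leaf of $a$ in the right trie. For a string $W$, let $I(W)$ be the interval of ranks of the right strings that start with $W$.

\paragraph{Lists}
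Decompose the left trie into heavy paths, by continuing from each node to a child with the most leaves. The \emph{level} of a path is the number of light edges above it. It is at most $h=\min\{M+1,\lfloor\log_2k\rfloor\}<D^c$. For a path $\pi$, let $A_\pi$ list the elements of $A$ below its top node, in order of increasing $y$. Let $E$ be the concatenation of all these lists. It has length $N\le k(h+1)$, and each path stores its range in $E$.

The key of $a$ in $A_\pi$ is the string depth of the lowest ancestor of $a$ on $\pi$. We build the structure of Lemma~\ref{lem:threshold} on $E$ with these keys and the given weights.

\paragraph{Decoding a list}
We cannot afford to store $E$ itself. Only the list of the path at level $0$ is stored explicitly. For a path $\pi$ at level $j>0$, let $j'$ be $j$ with its lowest nonzero base-$D$ digit set to zero, and let $\pi'$ be the path above $\pi$ at level $j'$. Then $A_\pi$ is a subsequence of $A_{\pi'}$. We store a pointer to $\pi'$ and the increasing sequence of the corresponding indices, in Elias--Fano encoding. Any entry of any list is recovered by following at most $c$ pointers.

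\paragraph{Locating a range}
Number the paths in the order in which their lists appear in $E$. We form a set $K$ of pairs, ordered lexicographically. It contains $(\pi,y(a))$ for every $a\in A_\pi$. Next, consider the compact trie of the right strings of $A_\pi$ alone, which we do not store. For each marked depth of each of its edges, let $W'$ be the string spelled there, write $I(W')=[y_1,y_2)$, and add $(\pi,y_1)$ and $(\pi,y_2)$ to $K$. Thus $|K|=O(ND)$.

We store a monotone minimal perfect hash function for $K$, and a bit vector that flags the ranks of the pairs $(\pi,y(a))$ with $a\in A_\pi$. For any $(\pi,y)\in K$, one hash evaluation and one rank query give the number of entries of $E$ that precede $(\pi,y)$.

\subsection{Algorithm}
To \emph{find} a nonempty splice of length $d\le M$ in the right trie, look up its prefix of length $d_t$ for each rounding $d_t$. Accept a returned edge if it covers depth $d$ and the splice starts at the position stored with that edge. The latter is checked by Lemma~\ref{lem:lcp}. The left trie is searched in the same way, using suffixes. A query $(V,W)$ proceeds in three steps.
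\begin{enumerate}
\item Find $V$ in the left trie and $W$ in the right trie. If either search fails, the answer is empty. Otherwise we know $I(W)$. Let $\pi$ be the heavy path through the lower end of the edge found for $V$, or through the root if $V$ is empty.
\item For each nonzero rounding of $|W|$, let $W'$ be the prefix of $W$ of that length, and find $I(W')=[y_1,y_2)$. Map $(\pi,y_1)$ and $(\pi,y_2)$ to a candidate interval of $E$. Accept the candidate if it is a nonempty part of $A_\pi$, its first and last entries have ranks in $I(W)$, and its neighbors in $A_\pi$, where they exist, do not. If no candidate is accepted, the answer is empty.
\item Query Lemma~\ref{lem:threshold} with the accepted interval and the threshold $|V|$. Return the total weight, or decode and output the enumerated entries.
\end{enumerate}

\subsection{Correctness}
If a splice is spelled in a trie, then by Lemma~\ref{lem:round} one of its roundings is marked on the edge where it ends, so that edge is looked up. No other edge passes the check. In particular, fingerprint collisions with strings outside the dictionaries are harmless.

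The list $A_\pi$ is sorted by $y$ and $I(W)$ is an interval. Hence an accepted candidate consists of exactly those entries of $A_\pi$ whose right strings start with $W$. Suppose that there is such an entry. Then $W$ ends on an edge of the trie of the right strings of $A_\pi$. By Lemma~\ref{lem:round}, some prefix $W'$ tried in step~2 ends at a marked depth of that same edge. Both of its pairs are in $K$, and $W'$ and $W$ select the same entries of $A_\pi$. So this candidate is accepted.

Finally, $V$ ends just before $a$ if and only if $a$ is below the node of $\pi$ found in step~1. This holds if and only if $a$ belongs to $A_\pi$ with key at least $|V|$.

\subsection{Analysis}
Each step performs a constant number of constant-time operations, apart from the output. The tries, their dictionaries, and the records of the $O(k)$ paths take $O(kD)$ words.

The weights in $E$ sum to at most $n(h+1)$. Since $N\le k(h+1)$ and $h=O(\log n)$, the structure of Lemma~\ref{lem:threshold} takes $O(k(h+1)D\log(2+n/k))$ bits, which is $O(kD\log(2+n/k))$ words.

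For the decoding sequences, fix $a\in A$ and let $s_0\ge s_1\ge\cdots$ be the lengths of the lists containing $a$, by level. At level $j>0$ we charge $a$ with $O(1+\log_2(s_{j'}/s_j))$ bits. We have
\[
\log_2(s_{j'}/s_j)=\sum_{j'<i\le j}\log_2(s_{i-1}/s_i).
\]
If the lowest nonzero digit of $j$ has place value $D^t$, then $j'<i\le j$ forces $j$ to be a multiple of $D^t$ in $[i,i+D^{t+1})$. So each $i$ appears in at most $cD$ of these sums. The terms for all $i$ add up to at most $\log_2k$. Hence $a$ is charged $O(h+D\log k)$ bits, and all the sequences take $O(kD)$ words.

The hash function and its bit vector take $O(k(h+1)D\log\log n)$ bits. If $M\ge\sqrt{\log n}$, then $\log\log n=O(\log M)=O(D)$. Otherwise $(h+1)\log\log n=O(\log n)$. In both cases this is $O(kD^2)$ words. We have shown the following.

\begin{lemma}\label{lem:twosided}
Given Lemmas~\ref{lem:move} and~\ref{lem:lcp}, $O(kM^{2/c}\log(2+n/k))$ additional words suffice to enumerate the answer to a two-sided query and to compute its total weight in constant time.
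\end{lemma}

\section{Periodic Patterns}\label{sec:periodic}

A pattern that is periodic from start to end need not contain an anchor, so we treat it separately. Fix a scale $\tau$. A query consists of a periodic position $i\in U_\tau$ with $i\le n-2\tau+1$ and a length $m\ge\tau$. If $p$ is the smallest period of $S[i,i+\tau)$, the query describes the string $P$ of length $m$ that starts with $S[i,i+p)$ and has period $p$. There is no upper bound on $m$ in terms of $\tau$.

\subsection{The Data Structure}
The \emph{root} $\rho$ of a $\tau$-run with smallest period $p$ is the lexicographically smallest rotation of its first $p$ letters. It is primitive, and the run equals $\rho^\infty[s,e)$ for unique $s$ and $e$ with $0\le s<p$. The \emph{flanked} run is the run extended by one letter on each side. A run is \emph{listed} if its flanked run contains a position of $\Gamma$.

Every occurrence of a flanked run is again a flanked run with the same $\rho$, $s$, and $e$, and the leftmost occurrence is listed. We assign each $\tau$-run of $S$ to this listed run. The \emph{weight} $w$ of a listed run is the number of runs assigned to it.

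We sort the listed runs by root and then by $e$, and store their positions and their values $s$ and $e$. On this array we keep:
\begin{itemize}
\item the prefix sums of $w$ and of $w\lfloor e/p\rfloor$;
\item two structures from Lemma~\ref{lem:threshold}, with weights $w$ and with keys $p-1-s$ and $e\bmod p$, respectively;
\item a predecessor structure for the pairs $(\rho,e)$, in which each root gets its own segment of the universe, one longer than its largest $e$.
\end{itemize}
Each periodic interval from Section~\ref{sec:anchors} additionally stores an identifier of the root of its run, and the phase of its first position relative to that root.

\subsection{Algorithm}
From the interval containing $i$ we obtain $\rho$, $p$, and the phase $\theta\in[0,p)$ for which $P=\rho^\infty[\theta,f)$, where $f=\theta+m$. By predecessor search we find the interval of listed runs with root $\rho$ and $e\ge f$. If it is empty, $P$ does not occur. Otherwise, with brackets denoting indicators, the number of occurrences is the sum over this interval of
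\begin{equation}\label{eq:count}
w\cdot\bigl([s\le\theta]+\lfloor e/p\rfloor-\lfloor f/p\rfloor-1+[e\bmod p\ge f\bmod p]\bigr).
\end{equation}
We evaluate it with the prefix sums and two threshold queries.

To enumerate a covering set, split the interval at $e=f+p$ with a second predecessor search. Take all runs with $e\ge f+p$. Among the others, take those with $s\le\theta$, using a threshold query. Output all occurrences of $P$ in the runs taken.

\subsection{Correctness and Analysis}
Every occurrence of $P$ lies in exactly one $\tau$-run, and this run has root $\rho$. Since $\rho$ is primitive, the occurrences in a run $\rho^\infty[s,e)$ correspond to the integers $j\ge0$ with $s\le\theta+jp$ and $f+jp\le e$. For $j\ge1$ the first inequality always holds. So there are no occurrences if $e<f$, and otherwise there are $[s\le\theta]+\lfloor(e-f)/p\rfloor$ of them. This is the factor in parentheses in~\eqref{eq:count}, and the weights account for every run of $S$ exactly once.

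The same description shows that the runs taken are exactly the listed runs containing $P$, and it gives the occurrences in each as an arithmetic progression. A primary occurrence contains a position of $\Gamma$, so its run is listed.

Each position lies in $O(1)$ flanked runs, so there are $O(\min\{Z,n/\tau\})=O(k_\tau)$ listed runs. The threshold keys are smaller than $\tau$, so we can use $D=O(\Delta_\tau)$. The universe of the predecessor structure has size $O(n)$, because $e$ is less than twice the length of its run and the $\tau$-runs have total length at most $3n$. This gives the following.

\begin{lemma}\label{lem:periodic}
With $O(k_\tau\Delta_\tau)$ additional words, we can count the occurrences of a periodic pattern $P$ described as above in constant time, and enumerate a covering set for it.
\end{lemma}

\section{The Index}\label{sec:index}

\subsection{The Data Structure}
We store the structure of Lemma~\ref{lem:move}. For every scale $\tau$ we store those of Lemmas~\ref{lem:lcp} and~\ref{lem:periodic}, and that of Lemma~\ref{lem:twosided} for $A=A_\tau$ and $M=8\tau$, with the following weights.

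The \emph{context} of a position $a$ is $S[a-8\tau,a+8\tau)$, cut off at the ends of $S$. The \emph{representative} $\hat a$ is the position corresponding to $a$ in the leftmost occurrence of this context. A context that is cut off contains a sentinel, and then $\hat a=a$. The weight of an element of $A_\tau$ is the number of positions of $S$ that it represents.

We also store a predecessor structure for $\Gamma$, and a dictionary that maps each letter of $S$ to one of its positions. We keep the sources of the copy phrases of $S$ sorted by their starts, with a predecessor structure on the starts and a range maximum structure on the ends. Finally, we build a second copy of everything for the reverse of $S$.

\subsection{Algorithm}

\paragraph{Concatenation and counting}
Let $P=XY$ have length $m$, where $X$ and $Y$ are fragments with $|X|\ge|Y|$ and $X$ is nonempty. We compute the number of occurrences of $P$ and enumerate a covering set. Choose the scale $\tau$ with $2\tau-1\le|X|<4\tau-1$, so that $m<8\tau$. Move the first $2\tau-1$ letters of $X$ with parameter $2\tau$. They land at a position $i\in U_\tau$.
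\begin{itemize}
\item If $i$ is not periodic, let $d=\mu(i)-i$.
\item If $i$ is periodic with smallest period $p$, let $d$ be the length of the longest prefix of $P$ with period $p$. This is $p$ plus the length of the longest common prefix of the splices $P$ and $P[p,m)$.
\end{itemize}
If $d=m$, apply Lemma~\ref{lem:periodic}. Otherwise make the two-sided query $(P[0,d),P[d,m))$. Its total weight is the count, and the positions $a-d$, for $a$ in its answer, are the covering set.

To find a single occurrence, stop after the first output. If $|X|<|Y|$, use the copy for the reverse of $S$. To count the occurrences of a fragment $X$, take $Y$ empty.

\paragraph{Periodic extension}
Let $r=|X|$. To find $X^\infty[0,\ell)$ for $\ell\le12r$, use at most eleven concatenations. For larger $\ell$, first find $X^{12}$ in this way. If any of these steps fails, the requested string does not occur. Otherwise take the scale $\tau\in[3r,6r)$ and move the first $2\tau-1$ letters of $X^{12}$ into $U_\tau$. The resulting position is periodic, and its smallest period divides $r$ by the periodicity lemma. So Lemma~\ref{lem:periodic} with $m=\ell$ describes exactly $X^\infty[0,\ell)$.

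\paragraph{Reporting}
Given a fragment of length $m$, enumerate a covering set for it. Keep the primary occurrences, which are recognized by a predecessor search in $\Gamma$. For each occurrence $j$ that we report, find all copy phrases $(r,l)$ of $S$ whose sources contain $[j,j+m)$, and recursively report $j+r$.

To find these phrases, locate the sources that start at or before $j$, which form a prefix of the sorted array. Take the one with the largest end. If it contains $[j,j+m)$, output it and recurse on both sides of it.

\paragraph{Compressed patterns}
We read the parse of $P$ from left to right and maintain a fragment $X$ equal to the prefix read so far. For a literal, we get a fragment $Y$ from the dictionary of letters. For a copy $(r,l)$, we take the last $r$ letters of $X$ and find an occurrence $Y$ of their periodic extension to length $l$. We then replace $X$ by an occurrence of $XY$. If any step fails, $P$ does not occur. Otherwise we count or report the occurrences of the final fragment $X$.

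\subsection{Correctness}
Consider a concatenation with $d<m$. We claim that
\begin{equation}\label{eq:anchor}
\mu(j)=j+d\qquad\text{for every occurrence $j$ of $P$.}
\end{equation}
If $i$ is not periodic, this holds because the same $2\tau-1$ letters start at $i$ and at $j$. If $i$ is periodic, then so is $j$, and its run ends exactly where $P$ leaves the period.

Each element $a$ of the answer gives an occurrence $a-d$, and different elements give different occurrences. By~\eqref{eq:anchor}, every occurrence that starts in $U_\tau$ arises in this way. A primary occurrence starts within distance $8\tau$ of $\Gamma$, and hence in $U_\tau$. So we obtain a covering set.

For the count, let $a$ be any position of $S$. Since $m<8\tau$, the pattern occurs at $a-d$ if and only if it occurs at $\hat a-d$. If it does, then $\hat a-d$ lies in the leftmost occurrence of a context. It is therefore within distance $16\tau\le8B\tau$ of $\Gamma$ and belongs to $U_\tau$. So $P$ occurs at $a-d$ if and only if $\hat a$ is in the answer. The total weight of the answer is thus the number of occurrences.

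For reporting, a secondary occurrence lies in exactly one copy phrase. Its \emph{parent} is the corresponding occurrence in the source, which starts earlier. This arranges the occurrences in a forest whose roots are the primary ones, and the algorithm traverses that forest.

Finally, a copy $(r,l)$ is by definition the periodic extension of the preceding $r$ letters to length $l$. Every string that we look for while reading the parse is a substring of $P$, so a failure proves that $P$ does not occur. Nothing here requires the parse to be greedy.

\subsection{Analysis}
Concatenation, periodic extension, and counting take constant time. A covering set has at most $\occ$ elements, and the children of an occurrence are found in time proportional to their number plus one. So reporting takes $O(1+\occ)$ time. A compressed pattern needs $O(1)$ operations per phrase.

Since $|A_\tau|=O(k_\tau)$ and $n/k_\tau\le\Delta_\tau^c$, the two-sided structure at scale $\tau$ takes $O(k_\tau\Delta_\tau^2\log\Delta_\tau)$ words. Every scale therefore takes $O(k_\tau\Delta_\tau^3)$ words, and the remaining structures take $O(ZB^2)$ words. By~\eqref{eq:budget} the total is $O(\delta(n/\delta)^\eps)$. The reverse of $S$ has the same $\delta$, so its copy obeys the same bound. This proves Theorem~\ref{thm:fragments}, and Theorem~\ref{thm:main} except for the construction time.

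\subsection{Preprocessing}
In $O(n\log n)$ time we compute the suffix arrays of $S$ and its reverse with constant-time $\lcp$ queries, the greedy parses, and all runs~\cite{Runs17}. The leftmost occurrence of any fragment can then be found in $O(\log n)$ time, by binary search in the suffix array and a range minimum query. This yields the structure of Lemma~\ref{lem:move} in $O(n\log n)$ expected time.

For one scale, we name the substrings of length $\tau$ using the suffix array, order the names randomly, and compute $\mu$ by sliding-window minima, all in $O(n)$ time. By Lemma~\ref{lem:breaks} and Markov's inequality, an expected constant number of trials gives $O(k_\tau)$ breaks. The roots take time linear in the total length of the runs. The representatives, the weights, and the sorted orders take $O(n\log n)$ time. Over all scales this is $O(n\log^2n)$.

The arrays $E$ and the sets $K$ of Section~\ref{sec:twosided} have total size $O(\sum_\tau k_\tau\Delta_\tau\log n)=O(n\log n)$, also when each entry of $E$ is counted $D$ times. The structures on them are built in $O(\log n)$ expected time per element.

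The trie dictionaries hold $O(n)$ strings in total, each of length at most $n$. For a prime $Q\ge n^5$ and a random base $x$, two distinct strings of equal length collide with probability at most $n/(Q-1)$. So all keys are distinct with probability $1-O(1/n)$. We check this by sorting, and draw a new $x$ if the check fails. The total expected time is $O(n\log^2n)$, and the resulting index is always correct. This completes the proof of Theorem~\ref{thm:main}.

\section{Lower Bound}\label{sec:lower}

In the \emph{colored predecessor problem} we store $N$ keys from $[0,Nu)$, each red or blue. A query asks whether the predecessor of a given integer is red. We use the following case of the trade-off of P\u{a}tra\c{s}cu and Thorup~\cite{PT06}. If $2\le u\le N^{O(1)}$ and cells have $w=\Theta(\log N)$ bits, then a deterministic data structure with $s\ge N$ cells needs $\Omega(\log(\log u/\log(sw/N)))$ probes.

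\paragraph{The string}
Cut the universe into $N$ buckets of size $u$, and write a query as $gu+v$ with $0\le v<u$. For every bucket $g$ and every maximal interval $[\alpha,\beta]$ of offsets $v$ whose answer is red, form the piece
\[
\texttt{a}^{u-\alpha}\;\texttt{b}_g\;\texttt{a}^{\beta+1}\;\texttt{\#}.
\]
Each such interval starts at a key or at the start of a bucket, so there are at most $2N$ pieces, each of length at most $3u$. Let $S$ consist of all pieces, followed by $\texttt{b}_0\cdots\texttt{b}_{N-1}$ and by enough copies of \texttt{\#} to reach length $n=7Nu$.

The string has at least $N$ distinct letters and consists of $O(N)$ maximal blocks of equal letters. Each block needs at most two phrases. Hence $N\le\delta\le Z=O(N)$.

\paragraph{The query}
For the integer $gu+v$ we ask whether $P=\texttt{a}^{u-v}\,\texttt{b}_g\,\texttt{a}^{v+1}$ occurs. Its greedy parse has at most five phrases and is computed without any probes. An occurrence must lie in a piece of bucket $g$. It fits in the piece for $[\alpha,\beta]$ if and only if $\alpha\le v\le\beta$. So $P$ occurs exactly when the predecessor is red. Substituting $N=\Theta(\delta)$, $u=\Theta(n/\delta)$, and $w=\Theta(\log n)$ proves Theorem~\ref{thm:lower}.

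In particular, a constant number of probes requires $s\ge\delta(n/\delta)^{\Omega(1)}/\log n$. For $u=N$, an index of $\delta\log^{O(1)}n$ words needs $\Omega(\log\log n)$ probes on patterns with five phrases.

\section{Other Compression Schemes}\label{sec:other}

The index is built without reference to the encoding of the pattern, so it serves several encodings at once.

\paragraph{LZ78 and LZW}
By recording the start and length of each phrase, we rewrite an LZ78 or LZW parse with $z$ phrases as an LZ77 parse with at most $2z$ phrases, in $O(z)$ time.

\paragraph{Grammars and multiple patterns}
Consider a straight-line grammar of size $g$, possibly with run-length rules, in which some nonterminals are designated as patterns. Working bottom-up, we compute for each nonterminal an occurrence of its expansion, or learn that there is none. An ordinary rule uses concatenations, and a run-length rule uses one periodic extension. A nonterminal with an absent child is itself absent.

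\paragraph{Packed patterns}
For the alphabet $[0,\sigma)$ with $2\le\sigma\le n^\eps$, tabulate an occurrence, if there is one, of every string of length at most $\eps\log_\sigma n$. The table takes $O(n^\eps)\subseteq O(\delta(n/\delta)^\eps)$ words. A pattern packed into machine words is then a concatenation of $O(1+m/\log_\sigma n)$ table entries. For larger alphabets, single letters already give this bound.

\medskip
Together with Theorem~\ref{thm:fragments}, these observations give the following.

\begin{theorem}
With $O(\delta(n/\delta)^\eps)$ words we can report the occurrences of an LZ78- or LZW-compressed pattern with $z$ phrases in $O(z+\occ)$ time, of a set of patterns given by one run-length grammar of size $g$ in $O(g+\occ)$ total time, and of a packed pattern in $O(1+m/\log_\sigma n+\occ)$ time. Counting takes the same time without the term $\occ$.
\end{theorem}

\section{Open Problems}

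Theorems~\ref{thm:main} and~\ref{thm:lower} determine, up to the constant in the exponent and over a wide range of parameters, the space needed for optimal query time when both strings are compressed. Some questions remain.
\begin{itemize}
\item Theorem~\ref{thm:lower} rules out optimal time in $\delta\log^{O(1)}n$ words, but it leaves room for an additive term. Is $O(z+\log^{O(1)}n+\occ)$ time possible in that space?
\item Our preprocessing works on the plain string. Can the index be built from the LZ77 parse of $S$ in time close to its own size?
\item We rely on every phrase of $P$ copying from the left. Is constant time per phrase possible for bidirectional macro schemes?
\end{itemize}

\end{document}
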